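\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\divH}{\operatorname{div}_{H}}

\begin{document}
\title{Non-isometric Riemannian flows on Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a space of constant curvature, a Riemannian flow with non-integrable
normal distribution is locally generated by a Killing field. We show that
this theorem does not extend to Einstein manifolds. There are explicit
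counterexamples in every dimension $n\geq 4$, and for $n\geq 6$ the Einstein
constant may be prescribed. We also give a curvature condition that is
necessary and sufficient for the conclusion, and we classify the
four-dimensional counterexamples whose leaves lie in the orbits of a
three-dimensional symmetry group. All of the results are local, and the
examples are not complete.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GG}, D. Gromoll and K. Grove prove that a one-dimensional
Riemannian foliation of a space of constant curvature either has integrable
normal distribution or is locally generated by Killing fields. Their theorem
is the Riemannian counterpart of the Herglotz--Noether theorem on rigid
motions in special relativity. We consider the problem of whether constant
curvature can be relaxed to the Einstein condition, and we answer it in the
negative.

The following terminology will be used throughout; see \cite{GW} for
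background. Let $\F$ be a one-dimensional foliation of a Riemannian manifold
$(M,g)$. Let $T$ be a local unit vector field tangent to $\F$, and put
$\theta=g(T,\cdot)$ and $H=\ker\theta$. We call $\F$ a \textbf{Riemannian
flow} if $\mathcal{L}_{T}(g-\theta^{2})=0$, that is, if the leaves are
locally the fibers of a Riemannian submersion. The flow is
\textbf{isometric} if near every point it is generated by a nonvanishing
Killing field of $g$. It is \textbf{rotating} if $\theta\wedge d\theta$ has
no zeros. A covariant tensor is \textbf{horizontal} if it vanishes whenever
one of its arguments is $T$, and it is \textbf{basic} if in addition it is
annihilated by $\mathcal{L}_{T}$.

In these terms, the problem is whether every rotating Riemannian flow on an
Einstein manifold is isometric. This is true in dimensions at most three,
where Einstein metrics have constant curvature. In Section \ref{Structure}
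we determine what is needed in general. By Theorem \ref{Criterion}, such a
flow is isometric exactly when its Jacobi tensor $g(R(\cdot,T)T,\cdot)$ is
basic. The condition is automatic in constant curvature.

Our main result, Theorem \ref{Main}, shows that the condition can fail in
dimension four. The simplest instance is the metric
\[
\frac{ds^{2}}{4\sqrt{s(s^{2}-\varepsilon^{2})}}
+\sqrt{\frac{s^{2}-\varepsilon^{2}}{s}}\,\left(\sigma_{1}^{2}+\sigma_{2}^{2}\right)
+\sqrt{\frac{s^{3}}{s^{2}-\varepsilon^{2}}}\,
\left(\sigma_{3}+\frac{\varepsilon}{s}\sigma_{1}\right)^{2}
\]
on $(\varepsilon,\infty)\times SU(2)$, where $\sigma_{1},\sigma_{2},\sigma_{3}$
is the standard left-invariant coframe. It is Ricci-flat, and it is flat for
$\varepsilon=0$. The Hopf circles form a rotating Riemannian flow for every
$\varepsilon\geq 0$, but for $\varepsilon>0$ this flow is not isometric on any
open set. In Theorem \ref{Classification} we show that this metric belongs to
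a family containing all four-dimensional counterexamples with the same type
of symmetry. Higher dimensions and nonzero Einstein constants are treated in
Theorem \ref{Higher}.

These results settle the local problem for positive definite metrics. The
examples are incomplete, and we make no claim about complete or closed
manifolds. We also do not address timelike flows in Lorentzian manifolds.

Let us review the earlier work. G. Herglotz \cite{Her} and F. Noether
\cite{Noe} showed that a rotating rigid motion in Minkowski space is an
isometric motion. The extension of their theorem to Einstein space-times was
investigated by R. Boyer \cite{Boy} and by H. Wahlquist and F. Estabrook
\cite{WE}. The Riemannian problem on Einstein spaces was studied by H. K. Pak
\cite{Pak}. R. Pantilie and J. Wood \cite{PW} proved a dichotomy of a similar
kind for the one-dimensional fibers of harmonic morphisms on Einstein
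manifolds of dimension at least five. In the homogeneous setting, M. Munteanu
\cite{Mun} showed that Riemannian flows on compact Lie groups with
bi-invariant metrics are isometric. Recently S. Lin, R. Mendes and M. Radeschi
\cite{LMR} showed that the fibers of a manifold submetry of a compact normal
homogeneous space have basic mean curvature.

The four-dimensional metrics that we use are not new. For the group $SU(2)$
they are the triaxial metrics of V. Belinskii, G. Gibbons, D. Page and C. Pope
\cite{BGPP}, written in a frame in which they are not diagonal. To our
knowledge, the flows on them have not been noticed before. They come from the
classical fact that a triaxial ellipsoid has circular plane sections; see
Remark \ref{Optic}.

\section{Structure of a Riemannian flow on an Einstein manifold}
\label{Structure}

Throughout this section, $\F$ is a Riemannian flow on $(M,g)$. All statements
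are local, so we may assume that the leaves are the fibers of a Riemannian
submersion $M\rightarrow B$. The basic tensors are then the pullbacks of
tensors on $B$.

\subsection{Mean curvature and rotation}

Define the horizontal forms
\[
\kappa=\iota_{T}d\theta=\mathcal{L}_{T}\theta,\qquad
\Omega=d\theta-\theta\wedge\kappa .
\]
The form $\kappa$ is the mean curvature form of the leaves, and $\F$ is
rotating exactly when $\Omega$ has no zeros. We use indices for components in
an orthonormal frame of $H$, we sum over repeated indices, and we put
\[
E_{jk}=\Omega_{ji}\Omega_{ki},\qquad N=E_{jj}=\Omega_{ij}\Omega_{ij}.
\]
The tensor $E$ is symmetric and positive semidefinite.

Let $\nabla$ denote the horizontal part of the Levi-Civita connection, acting
on horizontal tensors in horizontal directions. On basic tensors it is the
pullback of the Levi-Civita connection of $B$. On horizontal forms its
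antisymmetrization is $d_{H}$, the horizontal part of $d$. For a horizontal
two-tensor $S$ we write $(\divH S)_{k}=\nabla_{j}S_{jk}$.

\begin{lemma}
\label{KillingLemma}The flow $\F$ is isometric if and only if $d\kappa=0$.
\end{lemma}

\begin{proof}
Since $\mathcal{L}_{T}(g-\theta^{2})=0$, we have
$\mathcal{L}_{T}g=\theta\otimes\kappa+\kappa\otimes\theta$. For a positive
function $f$ it follows that
\[
\mathcal{L}_{fT}\,g=\theta\otimes(f\kappa+df)+(f\kappa+df)\otimes\theta .
\]
This vanishes exactly when $\kappa=-d\log f$.
\end{proof}

Differentiating the definition of $\Omega$ gives
$d\Omega=-\kappa\wedge\Omega+\theta\wedge d\kappa$. Hence
\begin{equation}
d_{H}\Omega=-\kappa\wedge\Omega,\qquad\mathcal{L}_{T}\Omega=d_{H}\kappa .
\label{Bianchi}
\end{equation}

\subsection{The curvature equations}

Let $J(X,Y)=g(R(X,T)T,Y)$ be the \textbf{Jacobi tensor} of the flow, and let
$\Ric_{B}$ be the pullback of the Ricci tensor of $B$. We use O'Neill's
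formulas \cite[Chapter 9, Section D]{Bes}. For one-dimensional fibers they
give
\begin{align}
\Ric(T,\cdot)_{k}&=\kappa_{j}\Omega_{jk}-\tfrac{1}{2}(\divH\Omega)_{k},
\label{Mixed}\\
J&=\Sym\nabla\kappa-\kappa\otimes\kappa+\tfrac{1}{4}E,\label{Jacobi}\\
\Ric|_{H}&=\Ric_{B}+J-\tfrac{3}{4}E,\label{Horizontal}
\end{align}
where $(\Sym\nabla\kappa)_{jk}=\frac12(\nabla_j\kappa_k+\nabla_k\kappa_j)$.

\begin{lemma}
\label{EinsteinLemma}Suppose that $g$ is Einstein. Then the tensors
$J-\frac{3}{4}E$ and
\begin{equation}
S=\Sym\nabla\kappa-\kappa\otimes\kappa-\tfrac{1}{2}E\label{Sdef}
\end{equation}
are equal and basic. Moreover,
\begin{align}
(\divH\Omega)_{k}&=2\kappa_{j}\Omega_{jk},\label{Maxwell}\\
(\divH E)_{k}&=E_{kj}\kappa_{j}+\tfrac{1}{2}N\kappa_{k}+\tfrac{1}{4}\nabla_{k}N .
\label{DivE}
\end{align}
\end{lemma}

\begin{proof}
The first statement follows from (\ref{Jacobi}) and (\ref{Horizontal}),
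because $g-\theta^{2}$ and $\Ric_{B}$ are basic. Equation (\ref{Maxwell})
follows from (\ref{Mixed}). Using it, we obtain
\[
(\divH E)_{k}=2E_{kj}\kappa_{j}+\Omega_{ji}\nabla_{j}\Omega_{ki}.
\]
The first equation of (\ref{Bianchi}) reads
\[
\nabla_{j}\Omega_{ki}+\nabla_{k}\Omega_{ij}+\nabla_{i}\Omega_{jk}
=-\left(\kappa_{j}\Omega_{ki}+\kappa_{k}\Omega_{ij}+\kappa_{i}\Omega_{jk}\right).
\]
Contract it with $\Omega_{ji}$. On each side the first and third terms
contribute equally, so
\[
2\,\Omega_{ji}\nabla_{j}\Omega_{ki}-\tfrac{1}{2}\nabla_{k}N
=-2E_{kj}\kappa_{j}+N\kappa_{k}.
\]
Substituting this into the expression for $\divH E$ gives (\ref{DivE}).
\end{proof}

\subsection{A criterion for the flow to be isometric}

\begin{theorem}
\label{Criterion}Let $\F$ be a rotating Riemannian flow on an Einstein
manifold. The following are equivalent.
\begin{enumerate}
\item The flow $\F$ is isometric.
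\item The mean curvature form $\kappa$ is basic.
\item The tensor $E$ is basic.
\item The Jacobi tensor $J$ is basic.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $\kappa$ is closed and horizontal, so it is basic. By
Lemma \ref{EinsteinLemma}, (2) implies (3), and (3) is equivalent to (4).

Assume (3). Then $N$, $\nabla N$ and $\divH E$ are basic. The endomorphism
$E+\frac{1}{2}N$ of $H^{\ast}$ is basic, and it is invertible because $N>0$.
Therefore (\ref{DivE}) shows that $\kappa$ is basic. It follows that
$d\kappa=d_{H}\kappa$ is basic, and (\ref{Bianchi}) gives
$\mathcal{L}_{T}\Omega=d\kappa$ and $\mathcal{L}_{T}^{2}\Omega=0$. Since
$\mathcal{L}_{T}$ preserves the inner product on horizontal tensors,
\[
0=T(TN)=2\,(d\kappa)_{ij}(d\kappa)_{ij}.
\]
Thus $d\kappa=0$, and (1) follows from Lemma \ref{KillingLemma}.
\end{proof}

\begin{remark}
In constant curvature, $J$ is a constant multiple of $g-\theta^{2}$, so we
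recover the theorem of \cite{GG} for rotating flows. The plan of showing first
that $\kappa$ is basic and then that it is closed comes from that case; see
\cite{GG}, \cite{GW} and compare \cite{Pak}. We claim no novelty for the
equivalence of (1) and (2).
\end{remark}

\section{The four-dimensional examples}

Fix $K\in\{-1,0,1\}$. Let $G$ be a three-dimensional Lie group with a
left-invariant coframe $\sigma_{1},\sigma_{2},\sigma_{3}$ such that
\begin{equation}
d\sigma_{1}=\sigma_{2}\wedge\sigma_{3},\qquad
d\sigma_{2}=\sigma_{3}\wedge\sigma_{1},\qquad
d\sigma_{3}=K\,\sigma_{1}\wedge\sigma_{2},\label{MC}
\end{equation}
and let $X_{1},X_{2},X_{3}$ be the dual frame. Locally, $G$ is the oriented
orthonormal frame bundle of a surface of constant curvature $K$, and $X_{3}$
is tangent to the fibers. We have
\begin{equation}
\mathcal{L}_{X_{3}}\sigma_{1}=-\sigma_{2},\qquad
\mathcal{L}_{X_{3}}\sigma_{2}=\sigma_{1},\qquad
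\mathcal{L}_{X_{3}}\sigma_{3}=0.\label{Rotate}
\end{equation}

\subsection{A family of Ricci-flat metrics}

For $K=1$ the following metrics are those of \cite{BGPP}, and their analogues
for the other groups are also well known. We include a proof because we need
them in non-diagonal form.

\begin{lemma}
\label{HKLemma}Let $\mathbf{n}=\operatorname{diag}(1,1,K)$, and let
$\mathbf{q}$ be a constant symmetric $3\times3$ matrix. Suppose that
$\mathbf{m}(s)=s\,\mathbf{n}+\mathbf{q}$ is positive definite on an open
interval $I$. Then the metric
\begin{equation}
g=\frac{ds^{2}}{4\sqrt{\det\mathbf{m}}}
+\sqrt{\det\mathbf{m}}\;\sum_{i,j}(\mathbf{m}^{-1})_{ij}\,\sigma_{i}\otimes\sigma_{j}
\label{HKmetric}
\end{equation}
on $I\times G$ is hyperk\"{a}hler. In particular, it is Ricci-flat.
\end{lemma}

\begin{proof}
Choose $s_{0}\in I$. Let $w(s)$ be the matrix solution of
\[
w^{\prime}=\tfrac{1}{2}(w^{t})^{-1}\mathbf{n},\qquad
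w(s_{0})=\mathbf{m}(s_{0})^{1/2}.
\]
Then $(w^{t}w)^{\prime}=\mathbf{n}$, so $w^{t}w=\mathbf{m}$. Hence $w$ and
$w^{-1}$ remain bounded on compact subintervals, the solution exists on all
of $I$, and $\Delta=\det w=\sqrt{\det\mathbf{m}}$.

Put $v=(w^{t})^{-1}$. The forms
\[
e^{0}=\frac{ds}{2\sqrt{\Delta}},\qquad
e^{a}=\sqrt{\Delta}\,\sum_{i}v_{ai}\,\sigma_{i}\quad(a=1,2,3)
\]
are an orthonormal coframe for $g$. For cyclic $(i,j,k)$, write
$\widehat{\sigma}_{i}=\sigma_{j}\wedge\sigma_{k}$. By (\ref{MC}) we have
$d\sigma_{i}=\mathbf{n}_{ii}\widehat{\sigma}_{i}$ and
$d\widehat{\sigma}_{i}=0$. The cofactor matrix of $v$ is $w/\Delta$.
Therefore, for cyclic $(a,b,c)$,
\[
\eta_{a}:=e^{0}\wedge e^{a}+e^{b}\wedge e^{c}
=\tfrac{1}{2}\sum_{i}v_{ai}\,ds\wedge\sigma_{i}+\sum_{i}w_{ai}\,\widehat{\sigma}_{i},
\]
and
\[
d\eta_{a}=\sum_{i}\left(w^{\prime}-\tfrac{1}{2}v\,\mathbf{n}\right)_{ai}
ds\wedge\widehat{\sigma}_{i}=0 .
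\]
The $\eta_{a}$ are the fundamental forms of three $g$-orthogonal almost complex
structures that satisfy the quaternion relations. When all three such forms
are closed, the metric is hyperk\"{a}hler \cite[Lemma 6.8]{Hit}.
\end{proof}

\subsection{The flow}

Let $C$ and $\varepsilon$ be real constants, and put
\[
D(s)=Ks^{2}+Cs-\varepsilon^{2}.
\]
Let $I$ be an open interval on which $s>0$ and $D(s)>0$. On $I\times G$ we
define
\begin{equation}
g_{K,C,\varepsilon}=\frac{ds^{2}}{4\sqrt{sD}}
+\sqrt{\frac{D}{s}}\,\left(\sigma_{1}^{2}+\sigma_{2}^{2}\right)
+\sqrt{\frac{s^{3}}{D}}\,\left(\sigma_{3}+\frac{\varepsilon}{s}\sigma_{1}\right)^{2}.
\label{Metric}
\end{equation}

\begin{theorem}
\label{Main}The metric $g_{K,C,\varepsilon}$ is Ricci-flat, and the integral
curves of $X_{3}$ form a Riemannian flow. If $\varepsilon\neq0$, this flow is
rotating, it is not isometric on any nonempty open set, and its mean curvature
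form is not basic on any nonempty open set.
\end{theorem}

\begin{proof}
In Lemma \ref{HKLemma}, take
\[
\mathbf{m}(s)=\begin{pmatrix}
s&0&-\varepsilon\\
0&s&0\\
-\varepsilon&0&Ks+C
\end{pmatrix}.
\]
Then $\det\mathbf{m}=sD$, and
\[
\sum_{i,j}\mathbf{m}_{ij}X_{i}\otimes X_{j}
=s\left(X_{1}-\frac{\varepsilon}{s}X_{3}\right)^{2}+sX_{2}^{2}+\frac{D}{s}X_{3}^{2}.
\]
So $\mathbf{m}$ is positive definite on $I$. The coframe dual to
$X_{1}-\frac{\varepsilon}{s}X_{3}$, $X_{2}$, $X_{3}$ is $\sigma_{1}$,
$\sigma_{2}$, $\eta$, where
\[
\eta=\sigma_{3}+\frac{\varepsilon}{s}\sigma_{1}.
\]
Thus
\[
\sum_{i,j}(\mathbf{m}^{-1})_{ij}\,\sigma_{i}\otimes\sigma_{j}
=\frac{1}{s}\left(\sigma_{1}^{2}+\sigma_{2}^{2}\right)+\frac{s}{D}\eta^{2},
\]
and (\ref{HKmetric}) becomes (\ref{Metric}). Hence the metric is Ricci-flat.

Let $f=(s^{3}/D)^{1/4}$. Then $T=X_{3}/f$ and $\theta=f\eta$, and
\[
g_{K,C,\varepsilon}-\theta^{2}=\frac{ds^{2}}{4\sqrt{sD}}
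+\sqrt{\frac{D}{s}}\,\left(\sigma_{1}^{2}+\sigma_{2}^{2}\right).
\]
This tensor is horizontal, and by (\ref{Rotate}) it is invariant under
$X_{3}$. So it is basic, and the flow is Riemannian.

By (\ref{MC}),
\[
d\eta=K\sigma_{1}\wedge\sigma_{2}-\frac{\varepsilon}{s^{2}}\,ds\wedge\sigma_{1}
+\frac{\varepsilon}{s}\,\sigma_{2}\wedge\sigma_{3}.
\]
The coefficient of $ds\wedge\sigma_{3}\wedge\sigma_{1}$ in $\eta\wedge d\eta$
is $\varepsilon/s^{2}$. Since $\theta\wedge d\theta=f^{2}\eta\wedge d\eta$, the
flow is rotating when $\varepsilon\neq0$. Finally,
\[
\kappa=-d\log f+\iota_{X_{3}}d\eta=-d\log f-\frac{\varepsilon}{s}\sigma_{2},
\qquad
\mathcal{L}_{X_{3}}\kappa=\iota_{X_{3}}d\kappa=-\frac{\varepsilon}{s}\sigma_{1}.
\]
For $\varepsilon\neq0$, both $\mathcal{L}_{X_{3}}\kappa$ and $d\kappa$ are
nowhere zero. Lemma \ref{KillingLemma} completes the proof.
\end{proof}

The theorem of Gromoll and Grove therefore fails for Ricci-flat metrics
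arbitrarily close to the Euclidean metric, even when the foliation is kept
fixed.

\begin{corollary}
\label{FlatCor}Let $U$ be a spherical shell centered at the origin of
$\mathbb{R}^{4}$, with positive inner radius, and let $\F$ be its foliation by
Hopf circles. There is a smooth family of Ricci-flat metrics $g_{\varepsilon}$
on $U$, defined for small $\varepsilon\geq0$, such that $g_{0}$ is Euclidean
and $\F$ is a rotating Riemannian flow for every $g_{\varepsilon}$. The flow is
isometric only for $\varepsilon=0$.
\end{corollary}

\begin{proof}
Take $G=SU(2)$ and $g_{\varepsilon}=g_{1,0,\varepsilon}$. With $s=r^{4}/16$,
\[
g_{0}=dr^{2}+\frac{r^{2}}{4}\left(\sigma_{1}^{2}+\sigma_{2}^{2}+\sigma_{3}^{2}\right).
\]
This is the Euclidean metric, and the integral curves of $X_{3}$ are the Hopf
circles. They are orbits of a Killing field of $g_{0}$, and
$\sigma_{3}\wedge d\sigma_{3}\neq0$. The case $\varepsilon>0$ is Theorem
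\ref{Main}.
\end{proof}

\begin{remark}
\label{Optic}Let $K=1$, and suppose that the matrix $\mathbf{q}$ of Lemma
\ref{HKLemma} has three distinct eigenvalues. After translating $s$, we may
assume that the middle one is zero. In a suitable orthonormal basis
$Y_{1},Y_{2},Y_{3}$ of $\mathfrak{su}(2)$, the symmetric tensor defined by
$\mathbf{q}$ is then
\[
\beta^{2}Y_{3}^{2}-\alpha^{2}Y_{1}^{2}
=(\beta Y_{3}+\alpha Y_{1})(\beta Y_{3}-\alpha Y_{1}).
\]
Modulo either factor, $\mathbf{m}(s)$ is a multiple of the bi-invariant tensor
$\mathbf{n}$. The two factors are the normals to the circular sections of the
ellipsoid defined by $\mathbf{m}(s)$, and they do not depend on $s$. A rotation
taking either of them to a multiple of $X_{3}$ puts the metric in the form
(\ref{Metric}) with $\varepsilon\neq0$. So every triaxial metric of \cite{BGPP}
carries two non-isometric Riemannian flows.
\end{remark}

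\begin{example}
For $K=0$ we may take $\sigma_{1}=\cos\phi\,dx-\sin\phi\,dy$,
$\sigma_{2}=\sin\phi\,dx+\cos\phi\,dy$ and $\sigma_{3}=d\phi$. With
$C=\varepsilon=1$ and $s>1$, we obtain the Ricci-flat metric
\[
\frac{ds^{2}}{4\sqrt{s(s-1)}}+\sqrt{\frac{s-1}{s}}\,(dx^{2}+dy^{2})
+\sqrt{\frac{s^{3}}{s-1}}\left(d\phi+\frac{\cos\phi\,dx-\sin\phi\,dy}{s}\right)^{2}.
\]
The projection to the variables $(s,x,y)$ is a Riemannian submersion, and no
nonzero local Killing field is tangent to its fibers.
\end{example}

\begin{remark}
If $\varepsilon\neq0$, then $D(0)<0$, so the left endpoint of a maximal
interval $I$ is a zero of $D$. It lies at finite distance, and the metric is
incomplete.
\end{remark}

\section{Classification of the symmetric examples}

We now prove a converse to Theorem \ref{Main}. No assumption is made on the
Einstein constant or on the rotation of the flow.

\begin{theorem}
\label{Classification}Let $\F$ be a Riemannian flow on a four-dimensional
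Einstein manifold $(M,g)$, and suppose that $\F$ is not isometric on any
nonempty open set. Suppose also that $\F$ is preserved by a three-dimensional
Lie algebra $\mathfrak{g}$ of Killing fields whose orbits are hypersurfaces
containing the leaves. Then, near every point of a dense open set, $(M,g,\F)$
is homothetic to the metric $g_{K,C,1}$ with the flow of $X_{3}$, for some $K$
and $C$. In particular, $g$ is Ricci-flat and $\F$ is rotating.
\end{theorem}

\begin{proof}
We first put the metric in a normal form. The algebra $\mathfrak{g}$ acts on
the local quotient $B$ by Killing fields, with two-dimensional orbits. The
action is effective, because no nonzero Killing field is tangent to $\F$. So
the isotropy algebra at each point of $B$ is one-dimensional. It fixes the
normal to the orbit, and hence it rotates the tangent plane of the orbit
nontrivially. It follows that the metric of $B$ is locally
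$dr^{2}+e^{2t(r)}g_{K}$, where $g_{K}$ is a surface metric of constant
curvature $K\in\{-1,0,1\}$ with Killing algebra $\mathfrak{g}$.

Since $\mathfrak{g}$ acts locally freely on $M$, we may identify $M$ locally
with the product of an $r$-interval and the frame bundle $G$ of this surface,
so that $X_{3}$ is tangent to $\F$. The form $\theta$ is
$\mathfrak{g}$-invariant. After choosing its sign,
\[
\theta=e^{u}\left(\sigma_{3}+a\,dr+h_{1}\sigma_{1}+h_{2}\sigma_{2}\right),
\]
where $u,a,h_{1},h_{2}$ are functions of $r$. If $h_{1}$ and $h_{2}$ both
vanished on an interval, then $X_{3}$ would be a Killing field there. So
$(h_{1},h_{2})\neq0$ on a dense open set, to which we now restrict. Rotating
the frames through an angle depending on $r$, we arrange that $h_{2}=0$ and
$h_{1}=h>0$.

Next we compute the tensors of Section \ref{Structure} in the horizontal
orthonormal coframe $e^{0}=dr$, $e^{1}=e^{t}\sigma_{1}$,
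$e^{2}=e^{t}\sigma_{2}$. To avoid confusion with exponentials, we call these
three forms $\alpha^{0},\alpha^{1},\alpha^{2}$ from now on. Put $m=he^{-t}$ and
$p=h^{\prime}/h$. From (\ref{MC}),
\[
\kappa=-u^{\prime}\alpha^{0}-m\,\alpha^{2},\qquad
\Omega=P\,\alpha^{0}\wedge\alpha^{1}+Q\,\alpha^{0}\wedge\alpha^{2}
+c\,\alpha^{1}\wedge\alpha^{2},
\]
where
\[
P=e^{u}mp,\qquad Q=e^{u}ma,\qquad c=e^{u-2t}(h^{2}+K).
\]
The restriction of $-\sigma_{3}$ to $H$ is $\gamma=a\,\alpha^{0}+m\,\alpha^{1}$.
The connection $\nabla$ is determined by the forms $d_{H}\alpha^{i}$, and it is
given by
\begin{align*}
\nabla\alpha^{0}&=t^{\prime}\left(\alpha^{1}\otimes\alpha^{1}+\alpha^{2}\otimes\alpha^{2}\right),\\
\nabla\alpha^{1}&=-t^{\prime}\alpha^{1}\otimes\alpha^{0}+\gamma\otimes\alpha^{2},\\
\nabla\alpha^{2}&=-t^{\prime}\alpha^{2}\otimes\alpha^{0}-\gamma\otimes\alpha^{1}.
\end{align*}
For the tensor $S$ of (\ref{Sdef}), we obtain
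\begin{align*}
S_{12}&=-\tfrac{1}{2}PQ,\\
S_{11}-S_{22}&=2m^{2}-\tfrac{1}{2}\left(P^{2}-Q^{2}\right),\\
S_{02}&=\tfrac{1}{2}\left(mt^{\prime}-m^{\prime}\right)-mu^{\prime}+\tfrac{1}{2}Pc .
\end{align*}

By Lemma \ref{EinsteinLemma}, $S$ is basic. Its components depend only on $r$,
while $X_{3}$ rotates $\alpha^{1}$ and $\alpha^{2}$. So the three displayed
quantities vanish. Since $m>0$, the first two equations force
\begin{equation}
Q=0,\qquad P=\pm2m,\qquad e^{2u}p^{2}=4.\label{Eikonal}
\end{equation}
In particular $a=0$, and $h$ may be used as a coordinate in place of $r$. Put
$F=e^{2t-2u}$, so that $e^{u}c=(h^{2}+K)/F$. Since $m^{\prime}=m(p-t^{\prime})$,
the equation $S_{02}=0$ becomes $2t^{\prime}-2u^{\prime}=p\,(1-e^{u}c)$. That is,
\[
h\frac{dF}{dh}=F-h^{2}-K,
\]
and hence $F=K+Ch-h^{2}$ for a constant $C$.

It remains to find $u$. Let $\omega=c\,\alpha^{0}+P\,\alpha^{2}$ be the
horizontal Hodge dual of $\Omega$. Equation (\ref{Maxwell}) is equivalent to
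$d_{H}\omega=2\kappa\wedge\omega$, whose $\alpha^{0}\wedge\alpha^{2}$ component
is
\[
P^{\prime}+t^{\prime}P=2\left(mc-u^{\prime}P\right).
\]
By (\ref{Eikonal}) we have $P^{\prime}/P=p-t^{\prime}$ and
$2mc/P=\frac{1}{2}p\,e^{u}c$. Thus $4u^{\prime}=p\,(e^{u}c-2)$. Adding this to
$F^{\prime}/F=p\,(1-e^{u}c)$, we see that $e^{4u}hF$ is constant. By
(\ref{Eikonal}), $dr^{2}=e^{2u}\,dh^{2}/(4h^{2})$. Therefore $g$ is a constant
multiple of
\[
\frac{1}{\sqrt{hF}}\left(\frac{dh^{2}}{4h^{2}}
+F\left(\sigma_{1}^{2}+\sigma_{2}^{2}\right)+\left(\sigma_{3}+h\sigma_{1}\right)^{2}\right).
\]
The substitution $h=1/s$ gives $F=D/s^{2}$ with $\varepsilon=1$, and it turns
this metric into $g_{K,C,1}$. The last assertion follows from Theorem
\ref{Main}.
\end{proof}

\section{Higher dimensions}

The four-dimensional examples can be used as fibers of warped products. This
allows us to vary both the dimension and the Einstein constant.

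\begin{lemma}
\label{WarpLemma}Let $\F_{0}$ be a rotating Riemannian flow on $(M_{0},g_{0})$
that is not isometric on any nonempty open set. Let $\varphi$ be a positive
function on a Riemannian manifold $(Z,g_{Z})$, and give
$Z\times M_{0}\times\mathbb{R}^{k}$ the metric
\[
g=g_{Z}+\varphi^{2}\left(g_{0}+g_{\mathbb{R}^{k}}\right).
\]
Then the flow with leaves $\{z\}\times L\times\{y\}$, for $L\in\F_{0}$, has the
same properties as $\F_{0}$.
\end{lemma}

\begin{proof}
We have $\theta=\varphi\theta_{0}$. The tensor
$g-\theta^{2}=g_{Z}+\varphi^{2}(g_{0}-\theta_{0}^{2}+g_{\mathbb{R}^{k}})$ is
basic, and $\theta\wedge d\theta=\varphi^{2}\theta_{0}\wedge d\theta_{0}$.
Moreover $\kappa=\kappa_{0}-d\log\varphi$, so $d\kappa=d\kappa_{0}$. Now apply
Lemma \ref{KillingLemma}.
\end{proof}

\begin{theorem}
\label{Higher}Suppose that $\lambda=0$ and $n\geq4$, or $\lambda<0$ and
$n\geq5$, or $\lambda>0$ and $n\geq6$. Then there is an $n$-dimensional
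Riemannian manifold with $\Ric=\lambda g$ that carries a rotating Riemannian
flow whose leaves are circles and which is not isometric on any nonempty open
set.
\end{theorem}

\begin{proof}
Let $g_{0}=g_{1,0,1}$ on $(1,\infty)\times SU(2)$, with the flow of Theorem
\ref{Main}. For $d\geq4$, let $\gamma_{d}=g_{0}+g_{\mathbb{R}^{d-4}}$. This is
a Ricci-flat metric of dimension $d$. By Lemma \ref{WarpLemma} and scaling, it
suffices to find Einstein warped products of each sign with fiber
$\gamma_{d}$. We use the formulas for the Ricci tensor of a warped product
\cite[Proposition 9.106]{Bes}.

For $\lambda=0$, take $\gamma_{n}$ itself. For $\lambda<0$, the metric
$dr^{2}+e^{2r}\gamma_{n-1}$ has $\Ric=-(n-1)g$. For $\lambda>0$, let $d=n-2$ and
consider
\[
g=\frac{d\rho^{2}}{W(\rho)}+W(\rho)\,d\tau^{2}+\rho^{2}\gamma_{d},\qquad
W(\rho)=\rho^{1-d}-\rho^{2},\qquad0<\rho<1 .
\]
The eigenvalues of its Ricci tensor on the $(\rho,\tau)$-plane and on the fiber
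are, respectively,
\[
-\frac{W^{\prime\prime}}{2}-d\,\frac{W^{\prime}}{2\rho}
\qquad\text{and}\qquad
-\frac{W^{\prime}}{\rho}-(d-1)\frac{W}{\rho^{2}} .
\]
Both are equal to $d+1=n-1$.
\end{proof}

\begin{corollary}
For each $n\geq5$, there are Einstein metrics on a fixed open subset of
hyperbolic $n$-space, arbitrarily close to the hyperbolic metric in the
$C^{\infty}$ topology, that carry a rotating Riemannian flow which is not
isometric.
\end{corollary}

\begin{proof}
Apply Lemma \ref{WarpLemma} to
$dr^{2}+e^{2r}(g_{\varepsilon}+g_{\mathbb{R}^{n-5}})$, where $g_{\varepsilon}$
is the family of Corollary \ref{FlatCor}. These metrics are Einstein, and the
metric with $\varepsilon=0$ is hyperbolic.
\end{proof}

\begin{remark}
Theorem \ref{Higher} does not cover $n=4$ with $\lambda\neq0$, or $n=5$ with
$\lambda>0$, and we do not know whether counterexamples exist in these cases.
In the first case, Theorem \ref{Classification} shows that they cannot have the
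symmetry of the examples above.
\end{remark}

\end{document}
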